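\documentclass[11pt,oneside]{amsart}
\usepackage{amsmath,amsthm,amssymb,geometry}
\numberwithin{equation}{section}
\newcommand{\Di}{\mathbb D}
\newcommand{\Co}{\mathbb C}
\newcommand{\M}{\mathfrak M}
\newcommand{\Nn}{\mathfrak N_n}
\newcommand{\Tn}{\mathcal T_n}
\newcommand{\cl}{{\rm cl}(\Di^n)}
\newcommand{\db}{\bar\partial}
\newtheorem{Th}{Theorem}[section]
\newtheorem{Lm}[Th]{Lemma}
\newtheorem{Cor}[Th]{Corollary}
\newtheorem{Prop}[Th]{Proposition}
\newtheorem*{ThA}{Theorem A}
\theoremstyle{definition}
\newtheorem{R}[Th]{Remark}

\begin{document}

\title[Oka--Weil Theorem for Banach-valued $H^\infty$ Functions]
{An Oka--Weil Theorem for Banach-valued $H^\infty$ Functions on a Polydisk}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Oka--Weil theorem, Banach-valued bounded holomorphic function,
maximal ideal space, B\'ezout equation}

\begin{abstract}
Let $\M$ be the maximal ideal space of $H^\infty$, let $\widehat U\subset\M^n$
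be open, and let $K$ be an arbitrary subset of the polydisk $\Di^n$ whose
$H^\infty(\Di^n)$-hull lies over $\widehat U$. We show that bounded
Banach-valued holomorphic functions on $\widehat U\cap\Di^n$ are uniform limits
on $K$ of bounded holomorphic functions on $\Di^n$. The approximation is given
by linear operators and has a geometric rate. It has a rational version, and the
hull condition is necessary for germs on rationally convex sets. Brudnyi proved
such results for Cartesian products of planar sets. We also replace $\M^n$ by a
strictly larger compactification of $\Di^n$. This yields new cases of the
B\'ezout equation in $H^\infty(\Di^n)$ and of Brudnyi's conjecture on continuous
extension.
\end{abstract}

\maketitle

\section{Introduction}

Let $\M$ denote the maximal ideal space of the algebra $H^\infty$ of bounded
holomorphic functions on the unit disk $\Di$. Carleson's theorem \cite{C} says
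that $\Di$ is dense in $\M$. We write $\M_n$ for the maximal ideal space of
$H^\infty(\Di^n)$ and $\cl$ for the closure of $\Di^n$ in it. Restricting
characters to functions of one variable gives a map $\pi_n:\M_n\to\M^n$. The
\emph{slice algebra} $S_n$ consists of the functions in $H^\infty(\Di^n)$ that
extend continuously to $\M^n$. A function, its Gelfand transform and its
continuous extensions are denoted by the same letter. For a complex Banach space
$X$, $H^\infty(V,X)$ is the space of bounded holomorphic maps $V\to X$, and
$H^\infty_{\rm comp}(V,X)$ is the subspace of maps with relatively compact range.

Su\'arez \cite[Thm.\,3.3(I),\,Cor.\,2.6]{S1} established Runge's theorem on $\M$.
If $f$ is continuous near a compact set $L\subset\M$ and holomorphic at the
points of $\Di$, then $f$ is a uniform limit on $L$ of quotients $h/b$, where
$h\in H^\infty$ and $b$ is an interpolating Blaschke product without zeros on
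$L$. No denominators are needed if $L$ is holomorphically convex. Brudnyi carried
this over to products.

\begin{ThA}[{\cite[Thm.\,1.1]{Br3}}]
Let $K=K_1\times\dots\times K_n\subset\Di^n$, let $\widehat U\subset\M^n$ be an
open set containing the closure $\bar K$, and let
$f\in H^\infty(\widehat U\cap\Di^n,X)$. Then $f$ is a uniform limit on $K$ of
functions $h/(b_1(z_1)\cdots b_n(z_n))$, where $h\in H^\infty(\Di^n,X)$ and $b_i$
is an interpolating Blaschke product bounded away from zero on $K_i$. The
denominators can be dropped if $\bar K\subset L_1\times\dots\times L_n\subset
\widehat U$ with $L_i$ compact and holomorphically convex. If $f$ extends
continuously to $\widehat U$, one can take $h$ continuous on $\M^n$.
\end{ThA}

The proof treats one variable at a time, so it does not reach sets such as
$\{|u(z_1)-u(z_2)|\le 1\}$ with $u\in H^\infty$. In this paper we remove the
product hypotheses.

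Let $K\subset\Di^n$ be any nonempty set. A \emph{set of denominators} for $K$ is
a multiplicatively closed set $\mathcal D\subset H^\infty(\Di^n)$ that contains
$1$ and whose elements are bounded away from zero on $K$. Put
\begin{equation}\label{hull}
\widehat K_{\mathcal D}:=\Bigl\{x\in\M_n:\ |h(x)|\le|b(x)|\sup_K|h/b|\
\text{ for all }h\in H^\infty(\Di^n),\ b\in\mathcal D\Bigr\}.
\end{equation}
For $\mathcal D=\{1\}$ this is the usual hull $\widehat K$. A compact set
$Z\subset\M^n$ is \emph{rationally convex} if for each $y\notin Z$ some
$g\in S_n$ vanishes at $y$ and nowhere on $Z$.

\begin{Th}\label{te1}
Let $\mathcal D$ be a set of denominators for a nonempty set $K\subset\Di^n$. For
an open set $\widehat U\subset\M^n$ write $U:=\widehat U\cap\Di^n$.
\begin{itemize}
\item[(i)] Suppose that $\pi_n(\widehat K_{\mathcal D})\subset\widehat U$. Then
there are $b\in\mathcal D$, constants $C,R\ge1$, $\theta\in(0,1)$, and, for every
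$X$, linear operators $E_N^X:H^\infty(U,X)\to H^\infty(\Di^n,X)$, $N\ge1$, with
\[
\sup_K\|f-b^{-N}E_N^Xf\|_X\le C\theta^N\|f\|,\qquad \|E_N^X\|\le CR^N.
\]
They commute with bounded operators $X\to Y$ and map $H^\infty_{\rm comp}$ into
$H^\infty_{\rm comp}$. In particular, if $\pi_n(\widehat K)\subset\widehat U$,
then $E_N^Xf\to f$ uniformly on $K$.

\item[(ii)] Let $Z\supset K$ be a rationally convex compact subset of $\M^n$.
Then $\pi_n(\widehat K)\subset Z$ if and only if, for every open
$\widehat U\supset Z$ and every $X$, each $f\in H^\infty(U,X)$ is a uniform limit
on $K$ of functions in $H^\infty(\Di^n,X)$.

\item[(iii)] Suppose that $\mathcal D\subset S_n$ and that $\widehat U$ contains
the set defined by \eqref{hull} with $\M^n$, $S_n$ in place of $\M_n$,
$H^\infty(\Di^n)$. If $f\in H^\infty(U,X)$ extends continuously to $\widehat U$,
then $f$ is a uniform limit on $K$ of quotients $h/b$, where $b\in\mathcal D$ and
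$h\in H^\infty(\Di^n,X)$ extends continuously to $\M^n$.
\end{itemize}
\end{Th}

Theorem A is a special case, see section~5.3. Every compact $S_n$-convex set
$L\subset\M^n$ has arbitrarily small neighbourhoods of the form
$\{\max_j|F_j|<1\}$ with $F_j\in S_n$. Hence part (iii) also gives the Oka--Weil
theorem on $L$, even if $L$ does not meet $\Di^n$.

Our method works for more open sets than those coming from $\M^n$. In section~2
we define a closed algebra $\Tn$ of \emph{tame} functions, with
$S_n\subset\Tn\subset H^\infty(\Di^n)$. It contains every function
\begin{equation}\label{prod}
\langle A_1(z_{i_1})A_2(z_{i_2})\cdots A_m(z_{i_m})v,v'\rangle,
\end{equation}
where $v,v'\in\ell^2$, the $A_j$ are bounded holomorphic operator-valued
functions on $\Di$, and the variables may repeat in any order. Let $\Nn$ be the
closure of $\Di^n$ in the maximal ideal space of $\Tn$, and let $\tau_n$ be the
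restriction of characters of $H^\infty(\Di^n)$ to $\Tn$.

\begin{Th}\label{te2}
\begin{itemize}
\item[(i)] Let $f_1,\dots,f_{k-1}\in\Tn$ and $f_k\in H^\infty(\Di^n)$ satisfy
$\inf_{\Di^n}\sum|f_j|>0$. Then $\sum f_jg_j=1$ for some
$g_j\in H^\infty(\Di^n)$. Consequently, $\tau_n(\M_n)=\Nn$.
\item[(ii)] Parts (i) and (ii) of Theorem \ref{te1} remain true with
$\Nn,\tau_n,\Tn$ in place of $\M^n,\pi_n,S_n$.
\end{itemize}
\end{Th}

Brudnyi conjectured in \cite{Br3} that, for any open $\widehat U\subset\cl$, a
holomorphic map $f:\widehat U\cap\Di^n\to X$ extends continuously to $\widehat U$
as soon as
\begin{equation}\label{cond}
f(V)\Subset X\quad\text{for every }V\subset\Di^n\text{ whose closure in }\cl
\text{ lies in }\widehat U.
\end{equation}
The condition is clearly necessary. He proved the conjecture for preimages of
open subsets of $\M^n$ \cite[Cor.\,1.2]{Br3}. Let $\M_s\subset\M$ be the closed
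set of points with trivial Gleason part.

\begin{Cor}\label{cor}
Let $\widehat U\subset\cl$ be open, and let $f:\widehat U\cap\Di^n\to X$ be a
holomorphic map satisfying \eqref{cond}.
\begin{itemize}
\item[(i)] If $\widehat U$ is the preimage of an open subset of $\Nn$, then $f$
extends continuously to $\widehat U$.
\item[(ii)] For arbitrary $\widehat U$, $f$ extends continuously to the set of
$x\in\widehat U$ such that at most one coordinate of $\pi_n(x)$ lies in $\M_s$.
\end{itemize}
\end{Cor}

\begin{R}
(1) For $n\ge2$ the natural map $\Nn\to\M^n$ is not injective. Indeed, given an
infinite interpolating sequence $\{a_j\}$, there are P.~Beurling functions
$\beta_j\in H^\infty$ with $\beta_j(a_l)=\delta_{jl}$ and $\sum|\beta_j|\le C$
\cite[Ch.\,VII,\,Thm.\,2.1]{Ga}. The function $\sum\beta_j(z_1)\beta_j(z_2)$ has
the form \eqref{prod} and equals $\delta_{jl}$ at $(a_j,a_l)$. So it is not
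continuous on $\M^2$.

(2) The corona theorem for $S_n$ is due to Brudnyi \cite{Br1}. Brudnyi and
Withanachchi \cite{BW} showed that solvability of the B\'ezout equation is local
over $\M^n$. They solved it for data generated by $S_n$ and by functions of one
holomorphic map $\Di^n\to\Di$. They also proved that there is no corona over the
points of $\M^n$ that occur in Corollary \ref{cor}(ii). The new feature of
Theorem \ref{te2}(i) is that $\Tn$ replaces $S_n$.

(3) We do not settle the conjecture in full. For $n=2$ the points left open lie
over the set $\M_s\times\M_s$, which is totally disconnected \cite{S2}. Nor do we
obtain approximation on arbitrary open subsets of $\M_n$; see Remark
\ref{rem}(2).
\end{R}

The approximation results follow from an extension theorem, which we state next.

\section{Main Result}

A \emph{box} is a set $Q=Q_1\times\dots\times Q_n$, where each $Q_i\subset\Di$ is
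open and has simply connected components. Equivalently, $Q_i$ contains the
interior of every Jordan curve lying in it. So finite intersections of boxes are
boxes.

Let $\mathbb B$ be the closed unit ball of $\ell^2$. Given a box $Q$, a number
$\eta\in(0,1)$, an index $i$ and a holomorphic map $A:Q_i\to\mathbb B$, we call
the family
\begin{equation}\label{sub}
Q(a):=\{z\in Q:\ \|A(z_i)-a\|<\eta\},\qquad a\in\mathbb B,
\end{equation}
an \emph{$\eta$-subdivision} of $Q$. It covers $Q$, and by the maximum principle
it consists of boxes. An \emph{admissible cover} is a family obtained from
$\{\Di^n\}$ in finitely many rounds. In round $r$ every member is replaced by an
$\eta_r$-subdivision of itself. The index $i$ and the map $A$ may depend on the
member, but $\eta_r$ may not.

A function in $H^\infty(\Di^n)$ is \emph{tame} if, for every $\varepsilon>0$, its
oscillation is at most $\varepsilon$ on each member of some admissible cover. Two
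admissible covers have a common admissible refinement: perform the rounds of the
second inside each member of the first. Hence the tame functions form a closed
algebra $\Tn$.

The uniform structure of $\M^n$ is generated by the pseudometrics
$\max_i\|\varphi(y_i)-\varphi(y_i')\|$, where $\varphi$ is a holomorphic map of
$\Di$ into the unit ball of some $\Co^N$. So $n$ rounds with $A=\varphi$ show that
$S_n\subset\Tn$. For \eqref{prod}, we may assume that $v,v'\in\mathbb B$ and that
the $A_j$ are contractive. Put $a_0=v$, and in round $r$ use the map
$A_{m-r+1}(\cdot)a_{r-1}$ in the variable $z_{i_{m-r+1}}$, where $a_{r-1}$ is the
label chosen in the previous round. On each resulting member the vector
$A_1\cdots A_mv$ is within $m\eta$ of $a_m$. Thus \eqref{prod} is tame.

From now on $|\cdot|$ denotes the maximum norm on $\Co^k$ and $\Co^l$.

\begin{Th}\label{main}
Let $\Phi\in(\Tn)^l$, let $O\subset\Co^l$ be open, and put
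$U:=\{z\in\Di^n:\Phi(z)\in O\}$. Let $b\in H^\infty(\Di^n)$ and
$F\in H^\infty(\Di^n)^k$. Suppose that
\[
\Phi(\Pi)\subset O,\qquad\text{where}\quad \Pi:=\{x\in\M_n:\ |F(x)|\le|b(x)|\}.
\]
Then there are a constant $C$ and, for every $X$, a linear operator
$\mathcal E^X:H^\infty(U,X)\to H^\infty(\Di^n\times\Di^k,X)$ of norm at most $C$
with the following properties.

{\rm(1)} $(\mathcal E^Xf)(z,w)=f(z)$ whenever $F(z)=b(z)w$.

{\rm(2)} Let $\mathcal E^Xf=\sum_m G_m(z,w)$ be the expansion in homogeneous
polynomials in $w$, and set
\begin{equation}\label{EN}
(E_N^Xf)(z):=\sum_{m=0}^N b(z)^{N-m}G_m(z,F(z)).
\end{equation}
Then $\|E_N^X\|\le C\sum_{m=0}^N\|F\|^m\|b\|^{N-m}$. If $b(z)\ne0$ and
$|F(z)|\le\theta|b(z)|$ with $\theta<1$, then
\[
\|f(z)-b(z)^{-N}(E_N^Xf)(z)\|_X\le\frac{C\theta^{N+1}}{1-\theta}\,\|f\|.
\]

{\rm(3)} The operators $\mathcal E^X$ and $E_N^X$ commute with bounded operators
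$X\to Y$ and map $H^\infty_{\rm comp}$ into $H^\infty_{\rm comp}$.
\end{Th}

\begin{R}\label{rem}
(1) For $b=1$ and $R:=\|F\|>1$ we get error $O(\theta^N)$ with norms $O(R^N)$.
The base $R$ cannot be lowered in general. Take $n=1$, $F=Rz$, $f=1/(z-r)$ with
$1/R<r<1$, and let $U$ be a disk about $0$ of radius between $1/R$ and $r$.
Suppose that functions $h_N$ with $\|h_N\|=O(R_1^N)$, $1\le R_1<R$, approximate
$f$ within $O(\theta^N)$ on $\{|z|\le\theta/R\}$. By the three circles theorem,
$\sum(h_{N+1}-h_N)$ converges in a disk whose radius exceeds $1/R$ and does not
depend on $r$. This is impossible for $r$ close to $1/R$.

(2) Theorem \ref{main} without the tameness of $\Phi$ would solve the corona
problem in $\Di^n$ for two functions. Indeed, let $|f_1|+|f_2|\ge\delta$, and
take $\Phi=F=4f_1/\delta$, $b=1$, $O=2\Di$ and $G=\mathcal E^{\Co}(1/f_2)$. By the
Schwarz lemma, $|1-f_2G(\cdot,0)|\le C'|f_1|$. So $1-f_2G(\cdot,0)$ is divisible
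by $f_1$ in $H^\infty(\Di^n)$.
\end{R}

The proof combines several known devices. Passing to the graph of $F/b$ is Oka's
idea, and the Koszul complex is used as in \cite{Ho}. Lemma \ref{dbar} is Jones's
formula \cite{J}. Lemma \ref{pu} adapts the stopping time construction of
\cite[Ch.\,VIII,\,\S6]{Ga} to Hilbert space values. Lemma \ref{acyc}(c) is the
comparison of covers of Leray and Tate (cf.\ \cite{T}), with bounds. The use of
Banach-valued $\db$ equations and of partitions of unity on $\M$ goes back to
Brudnyi \cite{Br1,Br2}. What we add is the exactness, with uniform bounds, of the
\v Cech complex of an admissible cover in all degrees (Proposition \ref{adm}),
and its use in the Oka argument.

\section{Auxiliary results}

\subsection{A bounded solution of the $\db$ equation}
Let $dS$ be area measure. For a measurable set $E\subset\Di$ put
\[
d\sigma_E:=\frac{1_E(\xi)\,dS(\xi)}{1-|\xi|^2},\qquad
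N(E):=\sup_{\zeta\in\Di}\int\frac{1-|\zeta|^2}{|1-\bar\xi\zeta|^2}\,d\sigma_E(\xi).
\]

\begin{Lm}\label{dbar}
Let $N(E)\le N$. There is a scalar kernel $k(z,\zeta)$ with
$\sup_z\int|k(z,\cdot)|\,d\sigma_E\le C(N)$ and the following property. If $g$ is
a strongly measurable Banach-valued function with
$\|g(\zeta)\|\le1_E(\zeta)/(1-|\zeta|^2)$, then $u(z):=\int k(z,\zeta)g(\zeta)\,
dS(\zeta)$ is continuous, $\|u\|\le C(N)$, and $\db u=g$ weakly.
\end{Lm}

\begin{proof}
Set
\[
\psi(\zeta,z):=\int_{|\xi|\ge|\zeta|}\frac{1+\bar\xi z}{1-\bar\xi z}\,d\sigma_E(\xi),
\qquad
k(z,\zeta):=\frac{(1-|\zeta|^2)\,e^{\psi(\zeta,\zeta)-\psi(\zeta,z)}}
{\pi(1-\bar\zeta z)(z-\zeta)},
\]
and $p_z(\xi):=(1-|\xi|^2)/|1-\bar\xi z|^2$. Then
${\rm Re}\,\psi(\zeta,\zeta)\le2N$ and
${\rm Re}\,\psi(\zeta,z)\ge\int_{|\xi|\ge|\zeta|}p_z\,d\sigma_E$. Where
$|z-\zeta|\ge\frac12|1-\bar\zeta z|$, it follows that
\[
|k(z,\zeta)|\le e^{2N}p_z(\zeta)\exp\Bigl(-\int_{|\xi|\ge|\zeta|}p_z\,d\sigma_E\Bigr).
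\]
The $\sigma_E$-integral of the right side is at most
$e^{2N}\int_0^\infty e^{-t}dt$. On the remaining pseudohyperbolic disk
$|k|\le e^{2N}/|z-\zeta|$, and the integral is at most an absolute constant times
$e^{2N}$. Finally, $\pi(z-\zeta)k(z,\zeta)$ is holomorphic in $z$, equals $1$ at
$z=\zeta$, and is $O(1-|\zeta|)$ locally uniformly in $z$. This gives the
continuity of $u$ and the equation $\db u=g$.
\end{proof}

\subsection{Partitions of unity}
\begin{Lm}\label{pu}
Let $\eta\in(0,1)$ and let $A:\Di\to\mathbb B$ be holomorphic. Let
$\Lambda\subset\mathbb B$ be such that each point of the closed convex hull of
$A(\Di)$ is within $\eta/8$ of a point of $\Lambda$. Then there are a locally
finite smooth partition of unity $(\rho_a)_{a\in\Lambda}$ on $\Di$ and a
measurable set $E$ such that
\[
{\rm supp}\,\rho_a\subset\{\|A-a\|<\eta\},\qquad
\sum_a|\db\rho_a|\le\frac{C\,1_E}{1-|z|^2},\qquad N(E)\le C,
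\]
where $C$ depends only on $\eta$.
\end{Lm}

\begin{proof}
All constants depend only on $\eta$. Distances refer to the metric
$|dz|/(1-|z|^2)$, in which $A$ is $1$-Lipschitz by the Schwarz--Pick lemma. For a
dyadic arc $J$ of normalized length $|J|$, let $A_J$ be the mean over $J$ of the
boundary function $A^*$. The cells
\[
T(J):=\{re^{it}:\ e^{it}\in J,\ |J|/2<1-r\le|J|\}
\]
partition $\Di$. Call a family $\mathcal F$ of dyadic arcs \emph{packed} if
$\sum_{J\in\mathcal F,\,J\subset I}|J|\le C|I|$ for every dyadic $I$. In that case
$\sum_{J\in\mathcal F}|J|\delta_{z_J}$, with $z_J\in T(J)$, is a Carleson measure.
By \cite[Ch.\,VI,\,Lm.\,3.3]{Ga}, a neighbourhood $E$ of fixed radius of
$\bigcup_{J\in\mathcal F}T(J)$ then satisfies $N(E)\le C'$.

\emph{Step 1.} The whole circle is a stopping arc. The children of a stopping arc
$S$ are the maximal dyadic $J\subset S$ with $\|A_J-A_S\|>\eta/4$, and they are
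stopping arcs too. By orthogonality,
\[
\int_S\|A^*-A_S\|^2\ge\sum_{J\text{ child of }S}
\Bigl(\frac{\eta^2}{16}|J|+\int_J\|A^*-A_J\|^2\Bigr).
\]
The left side is at most $|S|$, so iteration shows that the stopping arcs are
packed. Let $\mathcal F_1$ consist of the dyadic arcs that lie in a stopping arc
and share an endpoint with it. This family is also packed. Indeed, among its arcs
inside $I$, those coming from a given $S\subset I$ have total length at most
$3|S|$, and all the others share an endpoint with $I$.

For $z\in T(J)$ put $\lambda(z):=A_S$, where $S$ is the smallest stopping arc
containing $J$. Then $\|A_J-\lambda(z)\|\le\eta/4$. The function $\lambda$ is
constant on every connected set that avoids the boundaries of the regions
$\bigcup_{J\subset S}T(J)$, where $S$ runs over the stopping arcs. Within $\Di$,
these boundaries lie in the closure of $\bigcup_{J\in\mathcal F_1}T(J)$.

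\emph{Step 2.} Let $P_r$ be the Poisson kernel. For $1-r=t|J|$ we have
$\|P_r*1_J-1_J\|_{L^1}\le C_0\,t\log(e/t)|J|$, with $C_0$ absolute. So we can fix
$t\in(0,1)$ such that the mean of $A$ over the arc $rJ$ is within $\eta/8$ of
$A_J$, for all $J$. Let $D$ bound the diameters of the sets $T(J)\cup rJ$, and put
\[
\Sigma:=\{z:\ (1-|z|^2)\|A'(z)\|>\eta/(8D)\}.
\]
If $z\in T(J)$ and ${\rm dist}(z,\Sigma)>D$, then $\|A-A(z)\|\le\eta/8$ on $rJ$.
Hence $\|A(z)-A_J\|\le\eta/4$, and
\begin{equation}\label{lam}
\|A(z)-\lambda(z)\|\le\eta/2\qquad\text{if }{\rm dist}(z,\Sigma)>D.
\end{equation}
The measure $\|A'\|^2(1-|z|)\,dS$ is Carleson with an absolute constant (sum the
Littlewood--Paley estimate of \cite[Ch.\,VI,\,\S3]{Ga} over the coordinates). If
$z\in T(J)\cap\Sigma$, then by subharmonicity of $\|A'\|^2$ this measure gives
mass at least $c|J|$ to the disk $\{|\xi-z|<(1-|z|)/2\}$. Such disks, one for each
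$J$, have bounded overlap. So the family $\mathcal F_2$ of arcs whose cells meet
$\Sigma$ is packed.

\emph{Step 3.} Take a locally finite smooth partition of unity $(\psi_\nu)$
subordinate to disks of radius $\eta/4$ with centres $z_\nu$, such that
$\sum|\db\psi_\nu|\le C/(1-|z|^2)$. Put $a_\nu':=\lambda(z_\nu)$ if
${\rm dist}(z_\nu,\Sigma)>D$, and $a_\nu':=A(z_\nu)$ otherwise. By \eqref{lam},
$\|A-a_\nu'\|\le3\eta/4$ on ${\rm supp}\,\psi_\nu$. Choose $a_\nu\in\Lambda$ within
$\eta/8$ of $a_\nu'$ and depending only on $a_\nu'$. Set
$\rho_a:=\sum_{a_\nu=a}\psi_\nu$.

Let $E$ be the $(D+1)$-neighbourhood of the union of the cells of
$\mathcal F_1\cup\mathcal F_2$, so that $N(E)\le C$. If $z\notin E$, then all
$z_\nu$ within distance $1/2$ of $z$ have the same label $a_\nu'=\lambda(z)$.
Hence every $\rho_a$ is constant near $z$.
\end{proof}

\subsection{Acyclic covers}
Let $\mathcal W=(W_s)$ be a family of boxes, possibly infinite. For a tuple
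$\sigma=(s_0,\dots,s_q)$ put $W_\sigma:=\bigcap_r W_{s_r}$. Given a box $P$ and a
Banach space $Y$, let $C^q(P,\mathcal W)$ be the space of \emph{uniformly bounded}
families $c_\sigma\in H^\infty(P\cap W_\sigma,Y)$ indexed by all such tuples, with
the supremum norm. Put $C^{-1}(P,\mathcal W):=H^\infty(P,Y)$, and let $d$ be the
\v Cech differential.

We say that $\mathcal W$ is \emph{acyclic over a box $Q$}, with constants $(M_q)$,
if it covers $Q$ and the following holds for every box $P\subset Q$, every $Y$ and
every $q\ge0$. Each cocycle $c\in C^q(P,\mathcal W)$ equals $dc'$ for some $c'$
with $\|c'\|\le M_q\|c\|$.

\begin{Lm}\label{acyc}
\begin{itemize}
\item[(a)] A family of boxes is acyclic over each of its members, with $M_q=1$.
\item[(b)] An $\eta$-subdivision of $Q$ is acyclic over $Q$, with constants
depending only on $\eta$.
\item[(c)] Let $\mathcal V$ be acyclic over $Q$ with constants $(M_q)$. Let
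$\mathcal W$ be acyclic over every member of $\mathcal V$ with constants $(M_q')$.
Then $\mathcal W$ is acyclic over $Q$, with constants depending only on $(M_q)$
and $(M_q')$.
\end{itemize}
\end{Lm}

\begin{proof}
(a) If $P\subset W_s$, take $c'_\sigma:=c_{s\sigma}$.

(b) Let $P\subset Q$ be a box. Only the variable $z_i$ occurs in \eqref{sub}. We
replace $Y$ by $H^\infty(\prod_{j\ne i}P_j,Y)$ and map each component of $P_i$
conformally onto $\Di$. This reduces the claim to the case $n=1$, $P=\Di$, with
the cover $V_a=\{\|A-a\|<\eta\}$. Take $\rho_a$ and $E$ from Lemma \ref{pu}. On
cochains of arbitrary functions, the operator
$(Hc)_\sigma:=\sum_a\rho_ac_{a\sigma}$ satisfies $dH+Hd={\rm id}$.

Let $c$ be a holomorphic $q$-cocycle with $\|c\|\le1$. Then $dHc=c$. If $q=0$,
then $Hc$ is holomorphic and we are done. If $q\ge1$, the cochain
$\gamma:=\db Hc$ is closed, so $\gamma=dH\gamma$. The components of $\gamma$ and
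of $H\gamma$ are continuous and bounded by $C1_E/(1-|z|^2)$. Extend each component
of $H\gamma$ by zero to $\Di$, apply Lemma \ref{dbar}, and restrict back. We get
a bounded continuous $(q-2)$-cochain $u$ with $\db u=H\gamma$. Then $c':=Hc-du$
is holomorphic by Weyl's lemma, $dc'=c$, and $\|c'\|\le1+qC(\eta)$.

(c) Fix a box $P\subset Q$. For $p,q\ge-1$ let $C^{p,q}$ be the space of uniformly
bounded families of holomorphic functions on the sets $P\cap V_\sigma\cap W_\tau$,
where $\sigma$ and $\tau$ have $p+1$ and $q+1$ entries. The differentials $d'$ and
$d''$ of the two covers commute, and each is injective in its degree $-1$. The
hypotheses apply to the boxes $P\cap W_\tau$ and $P\cap V_\sigma$. They give
primitives with controlled norms for $d'$-cocycles when $p\ge0$, and for
$d''$-cocycles when $p,q\ge0$.

Let $c_{-1}\in C^{-1,q}$ be $d''$-closed. For $p=0,\dots,q$ choose successively
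$c_p\in C^{p,q-1-p}$ with $d''c_p=d'c_{p-1}$. Then $d''d'c_q=0$, so $d'c_q=0$. Put
$e_q:=0$, and for $p=q,\dots,0$ choose $e_{p-1}\in C^{p-1,q-1-p}$ with
\[
d'e_{p-1}=c_p-d''e_p.
\]
The right side is $d'$-closed, since $d'd''e_p=d''c_{p+1}=d'c_p$ for $p<q$.
Finally $d'd''e_{-1}=d''c_0=d'c_{-1}$, so $d''e_{-1}=c_{-1}$. The norm was
controlled in each of the $2q+2$ steps.
\end{proof}

\begin{Prop}\label{adm}
Every admissible cover $\mathcal W$ is acyclic over $\Di^n$.
\end{Prop}

\begin{proof}
We show by descending induction on $r$ that $\mathcal W$ is acyclic over all
members produced in round $r$, with common constants. For the last round this is
Lemma \ref{acyc}(a). Parts (b) and (c) of the lemma take us from $r$ to $r-1$. The
case $r=0$ is the assertion.
\end{proof}

\subsection{The Koszul complex}
Let $\mathcal W=(W_s)$ be acyclic over $\Di^n$, and let
$g_1,\dots,g_k\in H^\infty(\Di^n\times\Di^k)$. Put $Y:=H^\infty(\Di^k,X)$, so that
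$H^\infty(W,Y)=H^\infty(W\times\Di^k,X)$. Let $\mathcal K^q_p$ be the space
$C^q(\Di^n,\mathcal W)$ with values in $Y\otimes\bigwedge^p\Co^k$. Contraction
with $g$ is a map $\delta:\mathcal K_p^q\to\mathcal K_{p-1}^q$ with $\delta^2=0$
and $\delta d=d\delta$.

Suppose that some indices $s$ are declared \emph{regular}, and that for these we
are given uniformly bounded $e^s\in H^\infty(W_s\times\Di^k)^k$ with
$\sum_jg_je^s_j=1$. Let $\mathcal N$ be the space of cochains that vanish on all
tuples with no regular entry. Clearly $d\mathcal N\subset\mathcal N$.

\begin{Lm}\label{kos}
Let $\xi\in\mathcal K_p^0$ satisfy $d\xi\in\mathcal N$ and $\delta d\xi=0$. Then
there are $G\in H^\infty(\Di^n,Y\otimes\bigwedge^p\Co^k)$ and
$\beta\in\mathcal K^0_{p+1}$ such that $G=\xi_s-\delta\beta_s$ on every $W_s$.
\end{Lm}

\begin{proof}
For $c\in\mathcal N$ put $(\kappa c)_\sigma:=e^s\wedge c_\sigma$, where $s$ is the
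first regular entry of $\sigma$, and $(\kappa c)_\sigma:=0$ if there is none. Then
$\delta\kappa+\kappa\delta={\rm id}$ on $\mathcal N$. Put $\xi_0:=\xi$ and
$\xi_{r+1}:=\kappa d\xi_r\in\mathcal K^{r+1}_{p+r+1}\cap\mathcal N$. By induction,
$\delta d\xi_r=0$ and $\delta\xi_{r+1}=d\xi_r$. Also $\xi_r=0$ for $r>k$.

We find $\beta_r\in\mathcal K^r_{p+r+1}$ with $d(\xi_r-\delta\beta_r)=0$ by
descending induction, starting from $\beta_r=0$ for $r>k$. Given $\beta_{r+1}$,
acyclicity provides $\beta_r$ with $d\beta_r=\xi_{r+1}-\delta\beta_{r+1}$. Then
$d\delta\beta_r=\delta\xi_{r+1}=d\xi_r$, as required. The $0$-cocycle
$\xi-\delta\beta_0$ defines $G$.
\end{proof}

\section{Proofs of Theorem \ref{te2}(i) and Theorem \ref{main}}

\subsection{Proof of Theorem \ref{te2}(i)}
Let $\sum|f_j|\ge k\varepsilon>0$. Choose an admissible cover on whose members
$f_1,\dots,f_{k-1}$ oscillate by at most $\varepsilon/2$. On a given member
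$W_s$, either some $|f_j|$ with $j<k$ reaches the value $\varepsilon$, and then it
is at least $\varepsilon/2$ throughout, or $|f_k|\ge\varepsilon$ throughout. So
for $g_j=f_j$ all indices are regular, with $e^s$ equal to $1/f_j$ times the $j$th
basis vector for a suitable $j$. Apply Lemma \ref{kos} with $X=\Co$, $p=1$ and
$\xi_s=e^s$. We get $\delta G=1$, and $G(\cdot,0)$ solves the B\'ezout equation.

If $\tau_n(x)\notin\Nn$, there are finitely many tame functions that vanish at $x$
and whose moduli have a sum bounded away from zero on $\Di^n$. This contradicts
what we have just proved. Finally, $\tau_n(\cl)=\Nn$ by compactness. \qed

\subsection{Proof of Theorem \ref{main}}
Put $g_j(z,w):=F_j(z)-b(z)w_j$.

\emph{Step 1: the cover.} Choose $r>0$ such that the $2r$-neighbourhood of the
compact set $\Phi(\Pi)$ lies in $O$. Let $Z$ be the compact set of points in the
closure of $\Phi(\Di^n)$ that are at distance at least $r$ from $\Phi(\Pi)$. Let
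$\mathcal B$ be the closed subalgebra of $H^\infty(\Di^n\times\Di^k)$ generated by
$H^\infty(\Di^n)$ and $w_1,\dots,w_k$.

A character of $\mathcal B$ has modulus at most $1$ on each $w_j$. If it
annihilates all the $g_j$, it therefore restricts to a point of $\Pi$. So for
$c\in Z$ the functions $g_j$ and $\Phi_i-c_i$ have no common zero in the maximal
ideal space of $\mathcal B$. Hence
\[
\sum_jg_ju_j+\sum_i(\Phi_i-c_i)v_i=1\qquad\text{for some }u_j,v_i\in\mathcal B.
\]
For small $r_c>0$, the second sum has modulus at most $1/2$ on
$\{|\Phi-c|<2r_c\}\times\Di^k$. On this set the equation $\sum g_je_j=1$ thus has
a bounded holomorphic solution.

Cover $Z$ by finitely many balls $\{|\zeta-c|<r_c\}$. Take an admissible cover
$\mathcal W$ on whose members $\Phi$ oscillates by less than $r$ and less than
each of these $r_c$. Declare $s$ regular if $\Phi(W_s)$ meets $Z$. Then $W_s$ lies
in one of finitely many sets $\{|\Phi-c|<2r_c\}$, so we have uniformly bounded
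solutions $e^s$. If $s$ is not regular, then $W_s\subset U$.

\emph{Step 2: extension of one function.} Let $f\in H^\infty(U,X)$. Put
$\xi_s:=0$ if $s$ is regular, and $\xi_s(z,w):=f(z)$ otherwise. Then
$d\xi\in\mathcal N$. Proposition \ref{adm} and Lemma \ref{kos} with $p=0$ give
$G\in H^\infty(\Di^n\times\Di^k,X)$ such that
\[
G=\xi_s-\sum_jg_j\beta_{s,j}\qquad\text{on }W_s\times\Di^k.
\]
If $g(z,w)=0$ and $z\in W_s$, then $s$ cannot be regular. Hence $G(z,w)=f(z)$.

\emph{Step 3: linearity.} We use Mujica's linearization \cite{Mu}. Let
$X_0\subset H^\infty(U)^*$ be the closed span of the evaluations $f_0(z)$,
$z\in U$. Then $f_0\in H^\infty(U,X_0)$. Testing against $X^*$ shows that
$\|\sum t_\nu f(z_\nu)\|\le\|f\|\,\|\sum t_\nu f_0(z_\nu)\|$ for every
$f\in H^\infty(U,X)$. So $f=T_f\circ f_0$ for a unique operator $T_f:X_0\to X$,
and $\|T_f\|\le\|f\|$. Taking $X=\Co$ and using the Hahn--Banach theorem, we see
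that the unit ball of $X_0$ is the closed absolutely convex hull of $f_0(U)$. Thus
$T_f$ is compact when $f\in H^\infty_{\rm comp}(U,X)$.

Let $G^0$ be the function that Step 2 produces from $f_0$. Define
$\mathcal E^Xf:=T_f\circ G^0$ and $C:=\|G^0\|$. Then (1) holds. So does (3),
because also $E_N^Xf=T_f\circ E_N^{X_0}f_0$.

\emph{Step 4: estimates.} Cauchy's inequalities give
$\|G_m(z,w)\|\le C\|f\|\,|w|^m$ for all $w\in\Co^k$. This yields the bound for
$\|E_N^X\|$. If $b(z)\ne0$ and $|F(z)|\le\theta|b(z)|$, then by (1)
\[
f(z)-b(z)^{-N}(E_N^Xf)(z)=\sum_{m>N}G_m\bigl(z,F(z)/b(z)\bigr),
\]
and (2) follows. \qed

\section{Proofs of Theorems \ref{te1}, \ref{te2}(ii) and Corollary \ref{cor}}

\subsection{Proofs of Theorem \ref{te1}(i),(ii) and Theorem \ref{te2}(ii)}
The map $\pi_n$ factors through $\tau_n$ and the natural map $\Nn\to\M^n$. So it
suffices to prove part (i) of Theorem \ref{te1} for an open set
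$\widehat U\subset\Nn$ with $\tau_n(\widehat K_{\mathcal D})\subset\widehat U$.

The compact set $\M_n\setminus\tau_n^{-1}(\widehat U)$ misses
$\widehat K_{\mathcal D}$. It is therefore covered by finitely many sets
$\{|h_j|>|b_j|\}$, $1\le j<k$, with $b_j\in\mathcal D$ and $\sup_K|h_j/b_j|<1$.
Put
\begin{equation}\label{poly}
b:=\prod_{j<k}b_j,\qquad F_j:=h_j\prod_{i\ne j}b_i\quad(j<k),\qquad
F_k:=\tfrac12\inf_K|b|.
\end{equation}
Then $|F|\le\theta|b|$ on $K$ for some $\theta<1$. On $\Pi=\{|F|\le|b|\}$ we have
$b\ne0$, and hence $|h_j|\le|b_j|$. Thus $\tau_n(\Pi)\subset\widehat U$. Cover the
compact set $\tau_n(\Pi)$ by finitely many basic open subsets of $\widehat U$, and
let $\Phi$ list the tame functions that define them. Then
$\tau_n(\Pi)\subset\{y\in\Nn:\Phi(y)\in O\}\subset\widehat U$ for some open set
$O$. Theorem \ref{main} now gives (i).

In part (ii), the hull condition is sufficient by (i). Conversely, suppose that
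$x\in\widehat K$ and $\pi_n(x)\notin Z$. Take $g\in S_n$ that vanishes at
$\pi_n(x)$ and nowhere on $Z$. Since $\tau_n(x)$ lies in the closure of $\Di^n$,
the Gelfand transform of $g$ vanishes at $x$. The function $1/g$ is bounded near
$Z$. If it could be approximated on $K$, we would have $\sup_K|1-gh|<1/2$ for some
$h\in H^\infty(\Di^n)$. But $(1-gh)(x)=1$, contrary to $x\in\widehat K$. The same
argument applies to $\Nn$, with $g\in\Tn$. \qed

\subsection{Proof of Theorem \ref{te1}(iii)}
Call a bounded Banach-valued function $u$ on a box $P$ \emph{separately compact}
if, for each $j$, its sections $u|_{z_j=\zeta}$, $\zeta\in P_j$, form a relatively
compact set in the supremum norm. We need three facts.
\begin{itemize}
\item[($\alpha$)] If $u$ extends continuously to
$\bar P_1\times\dots\times\bar P_n\subset\M^n$, then it is separately compact.
Indeed, the sections depend continuously on $\zeta\in\bar P_j$.

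\item[($\beta$)] Separate compactness is preserved by restrictions, finite sums
and products. It is also preserved by operators
$u\mapsto\int u(\dots,\zeta,\dots)\,d\mu_{z_i}(\zeta)$ that act in one variable
$z_i$ and satisfy $\sup\|\mu_{z_i}\|<\infty$. For $j\ne i$ this holds because the
operator is bounded and linear. For $j=i$ it holds because the closed absolutely
convex hull of a compact set is compact.

\item[($\gamma$)] A separately compact $u\in H^\infty(\Di^n,Y)$ extends
continuously to $\M^n$. Indeed, $\zeta\mapsto u|_{z_j=\zeta}$ is holomorphic with
relatively compact range. On that range the weak and norm topologies have the same
uniform structure, so this map is uniformly continuous for the uniform structure
of $\M$. Hence $u$ is uniformly continuous for that of $\M^n$.
\end{itemize}

As in \eqref{poly}, we find $b\in\mathcal D$ and $F\in(S_n)^k$ such that
$|F|\le\theta|b|$ on $K$ and the open sets $\widehat U$ and
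$O_j:=\{|F_j|>|b|\}$ cover $\M^n$. Choose a holomorphic map $\varphi$ of $\Di$
into the unit ball of some $\Co^m$, and $\eta\in(0,1)$, such that each compact set
\[
L_a:=\{y\in\M^n:\ \|\varphi(y_i)-a_i\|\le\eta\ \text{ for all }i\}
\]
lies in one of these open sets. Let $\Lambda$ be a finite $\eta/8$-net in the unit
ball of $\Co^m$. Let $\mathcal W$ be the finite cover by the boxes
$W_a:=\prod_i\{\|\varphi(z_i)-a_i\|<\eta\}$, $a\in\Lambda^n$. It arises from $n$
rounds of subdivisions in which the labels are restricted to $\Lambda$.

Lemma \ref{pu} permits this restriction, so the proof of Lemma \ref{acyc}(b)
applies to these subdivisions. All covers are now finite. Hence the primitives
constructed in Lemma \ref{acyc} are obtained from the given cocycles by finitely
many of the operations in ($\beta$). Thus every separately compact cocycle of
$\mathcal W$ has a separately compact primitive.

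Declare $a$ regular if $L_a\subset O_j$ for some $j$. In that case let $e^a$ be
$(F_j-bw_j)^{-1}$ times the $j$th basis vector. Otherwise
$L_a\subset\widehat U$. By ($\alpha$), the $H^\infty(\Di^k)$-valued functions $g_j$
and $e^a$ are separately compact, and so is $f|_{W_a}$ when $a$ is not regular.
Therefore Lemma \ref{kos} and Step 2 of section~4.2 yield a separately compact
$G\in H^\infty(\Di^n,H^\infty(\Di^k,X))$. By ($\gamma$), the Taylor coefficients of
$G$ in $w$ extend continuously to $\M^n$. So do the functions \eqref{EN} built from
$G$, and Step 4 shows that their quotients by $b^N$ converge to $f$ uniformly on
$K$. \qed

\subsection{Derivation of Theorem A}
Suppose that $K\subset L_1\times\dots\times L_n$ with $L_i$ compact and
holomorphically convex. For $\mathcal D=\{1\}$, both $\pi_n(\widehat K)$ and the
set in Theorem \ref{te1}(iii) lie in this product. This gives the statements
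without denominators.

For $K=K_1\times\dots\times K_n$, let $\mathcal D$ consist of the functions
$\prod b_i(z_i)$, where $b_i$ is a finite product of interpolating Blaschke
products and is bounded away from zero on $K_i$. If $y\in\M\setminus\bar K_i$,
apply Su\'arez's theorem on $\bar K_i\cup\{y\}$ to the function that equals $0$
near $\bar K_i$ and $1$ near $y$. We obtain $h$ and $b_i$ with
$|h(y)|>|b_i(y)|\sup_{K_i}|h/b_i|$. So $\pi_n(\widehat K_{\mathcal D})$ and the set
in Theorem \ref{te1}(iii) lie in $\bar K$, and the theorem applies. Finally, a
finite product of interpolating Blaschke products is a uniform limit of
interpolating Blaschke products \cite{MS}. So each factor of the denominator can be
taken interpolating.

\subsection{Proof of Corollary \ref{cor}}
We first show that $f$ extends continuously to a neighbourhood of any point
$x\in\cl$ such that
\begin{equation}\label{fib}
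\cl\cap\tau_n^{-1}(\tau_n(x))\subset\widehat U.
\end{equation}
By compactness of $\cl\setminus\widehat U$, there is $\Phi\in(\Tn)^k$ with
$\Phi(x)=0$ and $\cl\cap\{|\Phi|\le2\}\subset\widehat U$. By \eqref{cond}, $f$ has
relatively compact range on $\Di^n\cap\{|\Phi|<2\}$. Apply Theorem \ref{main} with
$F=\Phi$, $b=1$ and $O=2\Di^k$. It shows that on $\Di^n\cap\{|\Phi|<1/2\}$ the map
$f$ is a uniform limit of functions in $H^\infty_{\rm comp}(\Di^n,X)$.

Such functions extend continuously to $\cl$, because the weak and norm topologies
agree on the closures of their ranges. Hence $f$ extends continuously to
$\cl\cap\{|\Phi|<1/2\}$. Local extensions agree on overlaps, since $\Di^n$ is
dense. This proves (i).

For (ii) we verify \eqref{fib}, using Beurling functions as in \cite[\S5]{BW}. Let
$\pi_n(x)=(y_1,\dots,y_n)$ with, say, $y_1,\dots,y_{n-1}\notin\M_s$. By Hoffman's
theorem \cite{H}, each of these $y_i$ lies in the closure of an interpolating
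sequence $\{a^i_j\}_j$. Let $\beta_j^i$ be its Beurling functions. For
$h\in H^\infty(\Di^n)$ put
\[
\tilde h(z):=\sum_{j_1,\dots,j_{n-1}}\beta^1_{j_1}(z_1)^2\cdots
\beta^{n-1}_{j_{n-1}}(z_{n-1})^2\,h(a^1_{j_1},\dots,a^{n-1}_{j_{n-1}},z_n).
\]
This function is a constant multiple of one of the form \eqref{prod}. To see this,
tensor successively with the vectors $(\beta^i_j(z_i))_j\in\ell^2$, apply the
diagonal operator with entries $h(a^1_{j_1},\dots,a^{n-1}_{j_{n-1}},z_n)$, and
contract successively with the same vectors. So $\tilde h$ is tame. Moreover,
$h=\tilde h$ whenever $z_i\in\{a_j^i\}_j$ for all $i<n$.

Let $x'\in\cl$ satisfy $\pi_n(x')=\pi_n(x)$, and let $z^\alpha\in\Di^n$ be a net
converging to $x'$. For $i<n$, the Blaschke product of $\{a^i_j\}_j$ tends to $0$
along $z_i^\alpha$. By \cite[Ch.\,X,\,Lm.\,1.4]{Ga}, the pseudohyperbolic distance
from $z_i^\alpha$ to this sequence tends to $0$. The Schwarz lemma then gives
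$h(x')=\tilde h(x')$.

If $\tau_n(x')=\tau_n(x)$, we conclude that
$h(x')=\tilde h(x')=\tilde h(x)=h(x)$ for every $h$. Thus $x'=x$, and \eqref{fib}
holds whenever $x\in\widehat U$. \qed

\end{document}
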